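\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Peq}{\Pi_{\rm eq}}

\begin{document}

\title{Decentralized Q-Learning \\ for Stochastic Games Without Weak Acyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arslan and Y\"uksel showed that decision makers who observe only the state and their own decisions and costs can learn a deterministic equilibrium of a weakly acyclic stochastic game. Their algorithm uses synchronized exploration phases and parameters tuned to the game. We present a variant that needs neither, and we determine exactly the games in which it converges. These are the games in which every equilibrium of a group of decision makers that is not influenced from outside extends to an equilibrium of the whole game. They include all generalized weakly acyclic games, as well as all two-player games and all generic games that have a deterministic equilibrium. No decentralized rule that admits every deterministic equilibrium as a limit converges from all initializations in any other game. Convergence is almost sure for phase lengths that grow arbitrarily slowly, and even for long enough constant phase lengths, in which case the convergence time has an exponential tail. Without knowledge of the game, every prescribed subexponential tail is achievable, and an exponential tail is not.
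\end{abstract}

\section{Introduction}

This paper asks in which stochastic games, and how fast, independent decision makers (DMs) can learn a deterministic equilibrium. Each DM observes the state, its own decisions, and its own realized costs. It knows neither the model nor whether other DMs are present.

The basic result on this question is due to Arslan and Y\"uksel \cite{AY}. In their algorithm, the DMs freeze their policies during common exploration phases, run Q-learning, and then switch to near best replies with inertia. Their Theorem~1 assumes that the game is weakly acyclic and that the tolerances and experimentation probabilities lie below thresholds determined by the game. It gives equilibrium with probability $1-\epsilon$ if the phases are long, and convergence in probability if their lengths tend to infinity. It gives almost sure convergence if the lengths exceed a further sequence that depends on the game.

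Each of several later papers relaxes one of these restrictions. Finite-sample bounds for weakly acyclic games are given in \cite{Gao}. In \cite{Unsync}, constant step sizes are used to dispense with synchronization, again for weakly acyclic games and with probability $1-\epsilon$. To our knowledge, the largest class treated so far is that of the generalized weakly acyclic games \cite{GenWAG}, in which a DM that is not best replying may move arbitrarily. General games are treated in \cite{KDS}, but there the DMs broadcast messages. A different line of work seeks approximate or randomized equilibria \cite{FY,GL,Sat}.

We should also mention the work on repeated games from which we borrow. If actions are observed, a pure equilibrium can be reached whenever one exists \cite{HM}. If only payoffs are observed, the realized play cannot in general be made to converge to one \cite{Bab}. For this reason our results, like those of \cite{AY}, concern the baseline policies, and experimentation never stops entirely. In trial and error learning \cite{Young}, a player who notices a change in its payoffs may begin to search at random, and the search spreads through an interdependent game. The result is that a pure equilibrium, if there is one, is played most of the time. We use this mechanism, with a test of stationarity in the spirit of \cite{CS}. We protect it against estimation errors by a counter, a device familiar from computation with noisy tests \cite{FRPU}.

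Our main result, Theorem~\ref{th:main}, imposes no condition on the costs. It shows that the policies are absorbed, almost surely, in a maximal equilibrium of a self-contained group of DMs. The limit is an equilibrium of the whole game in a class that we call extendable, which strictly contains the class of \cite{GenWAG}. The DMs need not be synchronized, no parameter needs to depend on the game, and the convergence time has a nearly exponential tail. One would like the same conclusion in every game that has a deterministic equilibrium, and with an exponential tail. Theorems~\ref{th:class} and~\ref{th:rate} show that both strengthenings are false, whatever decentralized rule is used.

The model and the extendable games are introduced in \S\ref{se:sg}. The algorithm and its convergence properties are presented in \S\ref{se:ql}, and the converse results in \S\ref{se:lim}. An example follows in \S\ref{se:ex}, and \S\ref{se:con} concludes. The theorems are proved in the appendices.

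\section{Stochastic Dynamic Games}\label{se:sg}

\subsection{Discounted Stochastic Dynamic Games}

There are $N$ DMs and a finite state set $\X$. DM$^i$ has a finite decision set $\U^i$, a cost function $c^i$, and a discount factor $\beta^i\in(0,1)$. If the joint decision $u_t=(u_t^1,\dots,u_t^N)$ is made in state $x_t$, then DM$^i$ pays $c^i(x_t,u_t)$ and $x_{t+1}$ has distribution $P[\,\cdot\,|x_t,u_t]$. DM$^i$ wishes to minimize $E\sum_{t\ge0}(\beta^i)^tc^i(x_t,u_t)$ from every initial state.

A \emph{policy} of DM$^i$ will always be a mapping $\pi^i:\X\to\U^i$. We write $\Pi^i$ for the set of these mappings and $\Pi=\times_i\Pi^i$. The superscript $-i$ refers to all DMs but DM$^i$, and the superscript $S$ refers to the DMs in a set $S$. The optimal Q-factors of DM$^i$ against $\pi^{-i}$ are the unique solution of
\begin{equation}\label{eq:Q}
Q^i_{\pi^{-i}}(x,u^i)=c^i(x,u^i,\pi^{-i}(x))+\beta^i\sum_{x'}P[x'|x,u^i,\pi^{-i}(x)]\min_{v}Q^i_{\pi^{-i}}(x',v).
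\end{equation}
A policy $\pi^i$ is a \emph{best reply} to $\pi^{-i}$ if and only if $\pi^i(x)$ minimizes $Q^i_{\pi^{-i}}(x,\cdot)$ for every $x$. The set $\Peq$ of deterministic Markov perfect equilibria consists of the $\pi\in\Pi$ at which every DM is best replying.

\subsection{Extendable Games}

For $j\neq i$, we say that DM$^j$ \emph{influences} DM$^i$, and write $j\to i$, if there are a state $x$ and joint decisions $u,\tilde u$, differing only in coordinate $j$, such that
\[
c^i(x,u)\ne c^i(x,\tilde u)\qquad\text{or}\qquad P[\,\cdot\,|x,u]\ne P[\,\cdot\,|x,\tilde u].
\]
This relation defines the \emph{influence graph}. A set $S$ of DMs, possibly empty, is \emph{closed} if no DM outside $S$ influences a DM in $S$. The best replies of the members of a closed set $S$ depend only on $\pi^S$.

\begin{definition}
A \emph{partial equilibrium} is a pair $(S,\gamma)$, where $S$ is closed, $\gamma\in\times_{i\in S}\Pi^i$, and every member of $S$ is best replying at $\gamma$. A partial equilibrium $(S',\gamma')$ \emph{extends} it if $S\subset S'$ and $\gamma'$ agrees with $\gamma$ on $S$. It is \emph{maximal} if it has no extension other than itself.
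\end{definition}

Every partial equilibrium has a maximal extension. Moreover, if $(S,\pi^S)$ and $(S',\pi^{S'})$ are partial equilibria, then so is $(S\cup S',\pi^{S\cup S'})$. Therefore,
\begin{equation}\label{eq:unique}
\text{for each $\pi\in\Pi$, at most one set $S$ makes $(S,\pi^S)$ a maximal partial equilibrium.}
\end{equation}

\begin{definition}
A game is \emph{extendable} if every partial equilibrium extends to an element of $\Peq$, that is, if every maximal partial equilibrium involves all the DMs.
\end{definition}

Taking $S=\emptyset$ shows that an extendable game has $\Peq\ne\emptyset$. The converse holds under a weak condition. We say that a directed graph has \emph{autonomous cycles} if every vertex on a directed cycle receives edges only from its own strongly connected component.

\begin{proposition}\label{pr:ext}
A game is extendable in each of the following cases.
\begin{enumerate}
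\item[(a)] It is generalized weakly acyclic \cite{GenWAG}: from every joint policy there is a finite path to $\Peq$ in which, at each step, every best replying DM keeps its policy.
\item[(b)] $\Peq\neq\emptyset$ and the influence graph has autonomous cycles.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Let $(S,\gamma)$ be a partial equilibrium. In case (a), start such a path at any $\pi$ with $\pi^S=\gamma$. By induction, the members of $S$ are best replying at every step and never move, so the endpoint extends $\gamma$.

In case (b), fix $\pi^*\in\Peq$. The set $S$ is a union of strongly connected components. Assign policies to the other components in topological order. A component with more than one member is closed, and we assign it the restriction of $\pi^*$. To a single DM we assign a best reply to the policies, already assigned, of the DMs that influence it. The result is in $\Peq$.
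\end{IEEEproof}

Case (a) contains every notion of weak acyclicity in \cite{AY}, since a best replying DM has no strict better reply. The graph condition in (b) holds for every game with two DMs and for every strongly connected graph. In particular, it holds if every DM affects the state transitions. It also holds for all costs outside a finite union of hyperplanes, since every DM with at least two decisions then influences all the others.

\section{Q-Learning in Stochastic Dynamic Games}\label{se:ql}

\subsection{Learning Paradigm}

A \emph{decentralized rule} specifies how each DM$^i$ chooses, at each time $t$, a baseline policy $\pi^i_t\in\Pi^i$ and a decision $u^i_t$. The choice may depend on the DM's initialization, its private randomization, the states $x_0,\dots,x_t$, and its own past decisions and realized costs. The rule does not depend on the cost functions or on the transition kernel. It \emph{converges} on a sample path if, for some $\pi^*\in\Peq$, we have $\pi_t=\pi^*$ for all large $t$.

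In our algorithm, DM$^i$ knows only $\X$, $\U^i$, and $\beta^i$. The converse results of \S\ref{se:lim} hold even if it also knows $i$, $N$, and all decision sets and discount factors.

\subsection{Q-Learning with Credit}

DM$^i$ divides time into its own exploration phases $[t^i_k,t^i_{k+1})$, where $t_0^i=0$ and $t^i_{k+1}=t^i_k+T^i_k$. After each phase, it raises an \emph{alarm} if its policy does not look optimal or if its observations differ from those of the previous phase. It also keeps a \emph{credit} $h^i\ge0$, which rises slowly in the absence of alarms and falls quickly with each alarm. It can change its policy only when its credit is zero. Logarithms are natural.

\begin{algorithm}[for DM$^i$]\label{al}\ \\
Set parameters\\
\hspace*{5mm} $\{T^i_k\}_{k\geq0}$: integers, each at least $3$\\
Initialize $\pi^i\in\Pi^i$ and $h^i\ge0$ (arbitrary), $f_{-1}=0$, $e=0$\\
Iterate $k\geq0$\\
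\hspace*{5mm} $\ell=\log T^i_k$, \ $\rho^i=1/\ell$, \ $\delta=\ell^{-1/2}$, \ $\alpha=(T^i_k)^{-1/2}$, \ $\eta=(T^i_k)^{-1/4}$, \ $Q=0$\\
\hspace*{5mm} If $e=0$ \ (\emph{refresh})\\
\hspace*{10mm} Draw $\mu$ uniformly from the simplex of distributions on $\U^i$\\
\hspace*{10mm} $\nu^i(u)=\frac12\mu(u)+\frac1{2|\U^i|}$ for all $u\in\U^i$, \ $e=\lceil\ell^2\rceil$\\
\hspace*{5mm} End\\
\hspace*{5mm} Iterate $t=t^i_k,\dots,t^i_{k+1}-1$\\
\hspace*{10mm} With probability $1-\rho^i$ set $u^i_t=\pi^i(x_t)$; otherwise draw $u^i_t$ from $\nu^i$\\
\hspace*{10mm} Receive the \emph{outcome} $y_t=(c^i(x_t,u_t),x_{t+1})$\\
\hspace*{10mm} $Q(x_t,u_t^i)\leftarrow(1-\alpha)Q(x_t,u^i_t)+\alpha\big[c^i(x_t,u_t)+\beta^i\min_vQ(x_{t+1},v)\big]$\\
\hspace*{5mm} End\\
\hspace*{5mm} $e\leftarrow e-1$\\
\hspace*{5mm} $f_k(y|x,u)=$ the fraction of this phase's visits to $(x,u)$ that had outcome $y$ (zero if no visit)\\
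\hspace*{5mm} Raise an alarm if \ $\max_x\big[Q(x,\pi^i(x))-\min_vQ(x,v)\big]>\delta$ \ or \ $|f_k-f_{k-1}|_\infty>\eta$\\
\hspace*{5mm} If $h^i>0$\\
\hspace*{10mm} $h^i\leftarrow\max\{h^i-\ell T^i_k,0\}$ if there is an alarm, and $h^i\leftarrow h^i+T^i_k$ otherwise\\
\hspace*{5mm} Else \ (\emph{search})\\
\hspace*{10mm} Draw $(\pi^i,h^i)$ uniformly from $\Pi^i\times\{0,T^i_k\}$\\
\hspace*{5mm} End\\
End
\end{algorithm}

We call the update that follows phase $k$ the \emph{revision} of DM$^i$ at time $t^i_{k+1}$. We write $\pi^i_t$, $h^i_t$, $\rho^i_t$, $\nu^i_t$ for the values in force at time $t$, after any revision or refresh at $t$. Let $T^i(t)$ be the length of the phase of DM$^i$ that contains $t$, and let $T(t)=\max_iT^i(t)$.

\begin{assumption}\label{as:comm}
From every state, every state can be reached with positive probability under some finite sequence of joint decisions.
\end{assumption}

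This is Assumption~1 of \cite{AY}.

\begin{assumption}\label{as:T}
For all $i,k$, we have $T^i_k\le T^i_{k+1}\le T^i_k+1$. There is $R<\infty$ such that $T^i(s)\le R\,T^j(t)$ for all $i,j$ and all times $s\le4t$.
\end{assumption}

Assumption~\ref{as:T} does not involve the game, and the DMs need not know $R$. It holds if each DM picks its own constant phase length. It also holds if each DM picks its own integer $a^i\geq3$ and $b^i\in(0,1]$ and uses $T^i_k=a^i+\lfloor b^i\log(k+1)\rfloor$.

Let $\tau$ be the smallest $t$ for which there is a maximal partial equilibrium $(S,\gamma)$ with $\pi^S_s=\gamma$ for all $s\ge t$, and let $\tau=\infty$ if there is no such $t$. In an extendable game, $\tau$ is the time from which the joint policy stays at a single element of $\Peq$.

\begin{theorem}\label{th:main}
Consider any discounted stochastic game in which every DM uses Algorithm~\ref{al}, and let Assumptions~\ref{as:comm} and~\ref{as:T} hold. There are $\bar T<\infty$ and $\kappa>0$, depending only on the game and $R$, such that the following hold for every initialization.
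\begin{enumerate}
\item[(i)] If $\sup_tT(t)\ge\bar T$, and in particular if $T(t)\to\infty$, then $\tau<\infty$ almost surely. Hence, if the game is extendable,
\[
P\big[\pi_t=\pi^*\ \text{for some $\pi^*\in\Peq$ and all large $t$}\big]=1.
\]
\item[(ii)] Under the same condition, for all large $t$,
\[
P[\tau>t]\le\sum_{n\ge t}\exp\Big(-\frac{\kappa\,n}{T(n)\log^2T(n)}\Big).
\]
If the phase lengths are also bounded, then $P[\tau>t]$ decays exponentially in $t$.
\item[(iii)] For every function $\varphi$ with $\varphi(t)/t\to0$, the phase lengths can be chosen, depending on $\varphi$ only, so that in every game satisfying Assumption~\ref{as:comm},
\[
P[\tau>t]\le e^{-\varphi(t)}\qquad\text{for all large }t.
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{ap:main}.
\end{IEEEproof}

The idea of the proof is as follows. A searching DM can cause alarms among the DMs that it influences. The random distributions $\nu^i$ ensure that every influence is visible, even one that appears only when third parties experiment. The search can therefore spread until the DMs that are not searching form a partial equilibrium, which the searchers may then extend by chance.

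An alarm need not start a search, because the alarmed DM may have ample credit. In that case it destroys as much credit as is earned in about $\log T$ phases, so it can happen in only a fraction $O(1/\log T)$ of the phases. Once a maximal partial equilibrium is reached, alarms are much rarer than this, and the credits of its members drift upward. Estimation errors may then occur infinitely often without dislodging the policies. This is why bounded phases suffice, whereas the almost sure result in \cite{AY} relies on there being only finitely many errors.

\begin{remark}
If $T(t)\to\infty$, then $\rho^i_t\to0$ for every $i$. In an extendable game, the randomized policies actually used by the DMs therefore converge almost surely to $\pi^*$ as well.
\end{remark}

\section{Limits of Decentralized Learning}\label{se:lim}

All games in this section satisfy Assumption~\ref{as:comm}.

\subsection{The Class of Games}

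Any single game with $\Peq\neq\emptyset$ is solved by a rule that has one of its equilibria built in. A converse must therefore either exclude such a bias or concern a family of games. We give one result of each kind. Call a rule \emph{non-selective} if, for every game and every $\pi^*\in\Peq$, there is an initialization from which it converges to $\pi^*$ with positive probability.

\begin{theorem}\label{th:class}
\begin{enumerate}
\item[(i)] If a non-selective decentralized rule converges almost surely in a game from every initialization, then the game is extendable. Under Assumption~\ref{as:T} with $T(t)\to\infty$, Algorithm~\ref{al} is non-selective. It thus converges almost surely from every initialization if and only if the game is extendable.
\item[(ii)] Let $D$ be a directed graph without loops on $\{1,\dots,N\}$. There is a decentralized rule, selective or not, that converges almost surely in every game with influence graph $D$ and $\Peq\ne\emptyset$ if and only if $D$ has autonomous cycles.
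\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{ap:class}.
\end{IEEEproof}

\subsection{The Rate of Convergence}

The exponential tail in Theorem~\ref{th:main}(ii) requires phases longer than $\bar T$, and so it requires some knowledge of the game. Without that knowledge, Theorem~\ref{th:main}(iii) cannot be improved to an exponential bound, even if the exponent may depend on the game and there is only one DM.

\begin{theorem}\label{th:rate}
Let $N=1$, $\X=\U^1=\{0,1\}$, $c^1(x,u)=x$, and $P[1|x,u]=q_u$. Suppose that a decentralized rule converges almost surely for all $(q_0,q_1)\in(0,1)^2$. Then, for $q_0=q_1=1/2$,
\[
\limsup_{t\to\infty}\frac1t\log P[\tau>t]=0.
\]
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{ap:rate}.
\end{IEEEproof}

\section{An Example: Matching Pennies with a Switch}\label{se:ex}

Consider four DMs, a single state, and decisions in $\{0,1\}$. With $\oplus$ denoting addition modulo $2$, let
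\[
c^1=I_{\{u^1\ne u^2\}},\qquad c^2=I_{\{u^2\ne u^1\oplus u^3\}},\qquad c^3=I_{\{u^3\ne u^4\}}+\varepsilon u^1,\qquad c^4=I_{\{u^4\ne u^3\}}.
\]
The first two DMs play a coordination game if $u^3=0$ and matching pennies if $u^3=1$. The deterministic equilibria are given by $u^1=u^2$ and $u^3=u^4=0$. At $u^3=u^4=1$, the last two DMs use their unique best replies whatever the others do. The game is therefore not generalized weakly acyclic.

If $\varepsilon\ne0$, the influence graph is strongly connected, and Algorithm~\ref{al} with $T(t)\to\infty$ converges almost surely. These properties survive small perturbations of the costs, so Theorem~\ref{th:main} gives convergence on an open set of games outside the classes of \cite{AY,GenWAG}. If $\varepsilon=0$, then $(\{3,4\},(1,1))$ is a maximal partial equilibrium. Nothing that the last two DMs observe can tell them that the first two are unable to settle.

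\section{Concluding Remarks}\label{se:con}

For non-selective rules, the only obstacle to learning an existing deterministic equilibrium is a group of DMs that is not influenced by the others and can settle in a way that leaves the others without an equilibrium. Weak acyclicity, synchronization, and tuning to the game can all be dispensed with.

Our rates are sharp in their dependence on time, in the sense of Theorem~\ref{th:rate}, whose example involves a tie. We have not optimized the dependence on the game. The algorithm searches at random, and the proof gives a very large $\bar T$ and a very small $\kappa$.

\appendices

\section{Uniform Estimates for the Exploration Phases}\label{ap:est}

Throughout Appendices~\ref{ap:est} and~\ref{ap:main}, $n$ is a fixed time and
\[
T:=T(n),\qquad L:=\log T,\qquad m:=\frac{n}{TL^2}.
\]
The constants in $O(\cdot)$ and the positive constants $\kappa_1,\kappa_2$ depend only on the game and $R$. We assume $T\ge\bar T$, where $\bar T$ is large enough for the finitely many inequalities below that are said to hold for large $T$. A DM needs at least $r^2/2$ steps to increase its phase length by $r$. Hence $T\le\max_iT^i_0+\sqrt{2n}$, and
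\begin{equation}\label{eq:m}
m\ge n^{1/3}\qquad\text{for all large }n.
\end{equation}
We assume that $n$ is large, depending also on the phase lengths and the initial credits. In particular, (\ref{eq:m}) holds, $n\ge8T$, and $n\ge\sum_ih^i_0$.

We use three standard inequalities; see \cite{McD}.
\begin{itemize}
\item (Azuma) For martingale differences with $|w_r|\le b_r$, we have $P[|\sum_r w_r|>z]\le2\exp(-z^2/(2\sum_r b_r^2))$.
\item (Chernoff) If each of $r$ events has conditional probability at least $q$ given the earlier ones, their count dominates a binomial variable, and it is below $qr/2$ with probability at most $e^{-qr/8}$.
\item (McDiarmid) If $Y$ is a function of independent variables, the $r$-th of which can change it by at most $b_r$, then $P[Y<EY-z]\le\exp(-2z^2/\sum_r b_r^2)$.
\end{itemize}

By Assumption~\ref{as:T}, for all $j$ and all $s,t\in[n/4,n]$ with $|s-t|\le6T$,
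\begin{equation}\label{eq:scale}
T/R\le T^j(t)\le T,\qquad \rho^j_t=L^{-1}+O(L^{-2}),\qquad |\rho^j_t-\rho^j_s|=O(1/T).
\end{equation}
For the last bound, note that DM$^j$ revises at most $6R+1$ times between $s$ and $t$, and that $\rho^j$ changes by at most $R/T$ each time.

The refresh times are deterministic, and the refresh draws are independent of all other sources of randomness. Let $\mathcal F_t$ be generated by all refresh draws, past and future, and by everything that happens before the decisions at time $t$ are chosen. For an outcome $y=(c,x')$, put $K^i(y|x,u)=I_{\{c^i(x,u)=c\}}P[x'|x,u]$ and
\[
p^i[\pi,\rho,\nu](y|x,u^i)=\sum_{u^{-i}}K^i(y|x,u)\prod_{j\ne i}\Big((1-\rho^j)I_{\{u^j=\pi^j(x)\}}+\rho^j\nu^j(u^j)\Big).
\]
Let $p^i_t=p^i[\pi_t,\rho_t,\nu_t]$. Then $p^i_t(\,\cdot\,|x_t,u^i_t)$ is the conditional law of the outcome of DM$^i$ given $\mathcal F_t$ and $u^i_t$. There are finitely many possible outcomes. The function $p^i$ is Lipschitz in $\rho$, and it involves only the DMs that influence DM$^i$.

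A phase of DM$^i$ that starts at time $s$ is \emph{undisturbed} if, throughout the phase, $\nu_t=\nu_s$ and $\pi^j_t=\pi^j_s$ for all $j\to i$. It is \emph{faulty} if it is undisturbed and its final estimates $Q$ and $f$ violate at least one of
\begin{equation}\label{eq:acc}
|Q-Q^i_{\pi_s^{-i}}|_\infty\le\delta/2,\qquad |f-p^i_s|_\infty\le\eta/4,
\end{equation}
where $\delta$ and $\eta$ are the parameters of that phase.

\begin{lemma}\label{lm:fault}
A phase that starts at $s$ and is contained in $[n/4,n]$ is faulty with conditional probability at most $1/T$ given $\mathcal F_s$.
\end{lemma}

\begin{IEEEproof}
We define three likely events, without assuming that the phase is undisturbed, and show that together they imply (\ref{eq:acc}) if it is.

\emph{Visits.} Cut the phase into segments of length $H=|\X|^2|\U^i|$. Call a segment a \emph{sweep} if every pair $(x,u^i)$ is visited in it. Given $\mathcal F_t$, each joint decision has probability at least $\prod_j(2L|\U^j|)^{-1}$. By Assumption~\ref{as:comm}, any given pair can be visited within $|\X|$ steps from any state. Each segment is therefore a sweep with conditional probability at least $\kappa_1L^{-NH}$. By the Chernoff bound, for large $T$ there are at least $T^{3/4}$ sweeps, except with probability at most $\exp(-T^{3/4}/4)$.

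\emph{Frequencies.} Fix $x,u^i,y$. Along the successive visits to $(x,u^i)$, the variables $I_{\{y_t=y\}}-p^i_t(y|x,u^i)$ are martingale differences bounded by $1$. We continue the sequence by zeros after the phase ends. Since $\eta\ge T^{-1/4}$, for each $r\in[T^{3/4},T]$ the average of the first $r$ terms exceeds $\eta/8$ in absolute value with probability at most $2\exp(-T^{1/4}/128)$. Exclude all these events. In an undisturbed phase, (\ref{eq:scale}) gives $|p^i_t-p^i_s|_\infty=O(1/T)\le\eta/8$ for large $T$. The second bound in (\ref{eq:acc}) follows.

\emph{Q-factors.} We separate the noise as in \cite{Tsi}. Write $\beta=\beta^i$ and $Q^*=Q^i_{\pi_s^{-i}}$, and let $Q_t$ be the iterate before the update at time $t$. Put
\[
\xi_t=c^i(x_t,u_t)+\beta\min_vQ^*(x_{t+1},v)-Q^*(x_t,u^i_t),\qquad b_t=E[\xi_t|\mathcal F_t,u^i_t].
\]
There is a constant $B>0$, depending only on the game, with $|\xi_t|\le B$. Let $W_s=0$ and
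\[
W_{t+1}(x_t,u^i_t)=(1-\alpha)W_t(x_t,u^i_t)+\alpha(\xi_t-b_t),
\]
the other entries being unchanged. After $r$ visits to a pair, its entry is a weighted sum of martingale differences bounded by $2B$. The weights are $\alpha(1-\alpha)^{l}$, $0\le l<r$, and their squares sum to at most $\alpha\le\sqrt{R/T}$. By Azuma's inequality, $|W_t|_\infty\le1/L$ up to the end of the phase, except with probability $O(T)\exp(-\sqrt{T/R}/(8B^2L^2))$.

Suppose that this holds and that the phase is undisturbed. By (\ref{eq:Q}), $\xi_t$ has conditional mean zero when no other DM experiments, so $|b_t|\le B\sum_j\rho^j_t=O(1/L)$. The difference $d_t=Q_t-Q^*-W_t$ thus satisfies
\[
|d_{t+1}(x_t,u^i_t)|\le(1-\alpha)|d_t(x_t,u^i_t)|+\alpha\beta|d_t|_\infty+\alpha(1-\beta)\omega
\]
for a deterministic $\omega=O(1/L)$. With $z_t=\max\{|d_t|_\infty-\omega,0\}$, this gives
\[
|d_{t+1}(x_t,u^i_t)|-\omega\le\big(1-\alpha(1-\beta)\big)z_t.
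\]
Hence $z_t$ never increases, and each sweep multiplies it by at most $1-\alpha(1-\beta)$. Since $\alpha\ge T^{-1/2}$, at the end of the phase
\[
|Q-Q^*|_\infty\le|Q^*|_\infty e^{-(1-\beta)T^{1/4}}+O(1/L)\le\tfrac12L^{-1/2}\le\delta/2
\]
for large $T$. The excluded probabilities sum to at most $1/T$ for large $T$.
\end{IEEEproof}

Call a revision of DM$^i$ at time $t\in(n/2,n]$ \emph{suspect} if one of the last two phases of DM$^i$ is faulty, or if some DM refreshes at a time in $(t-2T,t)$.

\begin{lemma}\label{lm:alarm}
Consider a revision of DM$^i$ at time $t\in(n/2,n]$.
\begin{enumerate}
\item[(a)] If the phase just ended is undisturbed and not faulty, and DM$^i$ was not best replying in it, then there is an alarm.
\item[(b)] If the revision is not suspect, the policies of DM$^i$ and of the DMs influencing it are constant on $[t-2T,t)$, and DM$^i$ is best replying there, then there is no alarm.
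\end{enumerate}
\end{lemma}

\begin{IEEEproof}
For large $T$, $2\delta$ is smaller than every nonzero difference $|Q^i_{\pi^{-i}}(x,v)-Q^i_{\pi^{-i}}(x,v')|$. By (\ref{eq:acc}), after an undisturbed phase that is not faulty, the first alarm condition holds exactly when DM$^i$ is not best replying. This proves (a) and excludes the first condition in (b).

In (b), the last two phases are undisturbed and not faulty, and the threshold of the earlier one is at most $2\eta$. By (\ref{eq:scale}) and (\ref{eq:acc}), their frequencies differ by at most $\eta/2+\eta/4+O(1/T)\le\eta$.
\end{IEEEproof}

\begin{lemma}\label{lm:rare}
There are $O(m)$ refreshes in $[n/4,n]$. With probability at least $1-Ne^{-m}$, there are $O(m)$ suspect revisions.
\end{lemma}

\begin{IEEEproof}
Two refreshes of one DM in $[n/4,n]$ are at least $(T/R)\log^2(T/R)\ge TL^2/(2R)$ steps apart. This gives the first claim. Let $F^i$ be the number of faulty phases of DM$^i$ contained in $[n/4,n]$. By Lemma~\ref{lm:fault} and successive conditioning,
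\[
E e^{F^i}\le(1+e/T)^{Rn/T}\le e^m
\]
for large $T$, so $P[F^i>2m]\le e^{-m}$. A faulty phase makes at most two revisions suspect, and a refresh at most $N(2R+1)$.
\end{IEEEproof}

\begin{lemma}\label{lm:vis}
There are $\theta>0$, a set $\mathcal V$ with $P[\nu_t\in\mathcal V]\ge1/2$ for all $t$, and policies $a_{ji},b_{ji}\in\Pi^j$ for each edge $j\to i$, all depending only on the game, such that
\[
\big|p^i[(a_{ji},\pi^{-j}),\rho_t,\nu]-p^i[(b_{ji},\pi^{-j}),\rho_t,\nu]\big|_\infty\ge\theta L^{-N}
\]
for all edges $j\to i$, all $\pi\in\Pi$, all $\nu\in\mathcal V$, and all $t\in[n/4,n]$.
\end{lemma}

\begin{IEEEproof}
Let $v$ range over the joint decisions of the DMs other than $i$ and $j$. Since $j\to i$, there are $x,u^i,y$ and $a,b\in\U^j$ for which
\[
\Delta(v):=K^i(y|x,u^i,a,v)-K^i(y|x,u^i,b,v)
\]
is not identically zero. Let $a_{ji}$ and $b_{ji}$ be the constant policies $a$ and $b$. Given $\pi$, let $A(v)=\{l:v^l\ne\pi^l(x)\}$, and let $d\le N-2$ be the minimum of $|A(v)|$ over the $v$ with $\Delta(v)\ne0$. By (\ref{eq:scale}), the entry $(y|x,u^i)$ of the difference in the lemma is
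\[
(1-\rho^j_t)\sum_v\Delta(v)\prod_{l\ne i,j}\Big((1-\rho^l_t)I_{\{v^l=\pi^l(x)\}}+\rho^l_t\nu^l(v^l)\Big)=L^{-d}\big(g(\nu)+O(1/L)\big),
\]
where
\[
g(\nu)=\sum_{v:\,|A(v)|=d}\Delta(v)\prod_{l\in A(v)}\nu^l(v^l).
\]
Distinct $v$ give distinct monomials in the variables $\nu^l(u)$, $u\ne\pi^l(x)$, so $g$ is a nonzero polynomial in these variables. They have a joint density under the law of $\nu_t$, which does not depend on $t$. Hence $g(\nu_t)\neq0$ almost surely.

Only finitely many polynomials $g$ arise as the edge and $\pi$ vary. Let $\mathcal V$ be the set on which all of them are at least $2\theta$ in absolute value, with $\theta$ so small that $\mathcal V$ has probability at least $1/2$. The claim follows for large $T$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:main}}\label{ap:main}

We say that the system is \emph{locked} on $S$ at time $t\in[n/2,n]$ if $(S,\pi^S_t)$ is a maximal partial equilibrium, $h^i_t>0$ for all $i\in S$, and $\pi^S$ is constant on $[t-2T,t]$. A \emph{heavy loss} is an alarm raised by a DM whose credit is positive both before and after the revision.

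Cut $(\lceil n/2\rceil,n]$ into as many consecutive \emph{blocks} $(s_0,s_0+6(N+2)T]$ as possible. Their number $M$ lies between two positive constant multiples of $n/T=mL^2$. A block is \emph{good} if $\nu_{s_0}\in\mathcal V$ and it contains no refresh. This is determined by the refresh draws. A block is \emph{successful} if it contains a heavy loss or a time at which the system is locked.

\begin{lemma}\label{lm:prog}
There is $p_{\min}>0$, depending only on the game and $R$, such that a good block starting at $s_0$ is successful with conditional probability at least $p_{\min}$ given $\mathcal F_{s_0}$.
\end{lemma}

\begin{IEEEproof}
Cut the block into $N+2$ \emph{stages} $(s,s+6T]$. We prescribe the results of the search draws, as functions of the past. Unless stated otherwise, a draw returns the current policy and zero credit. At the start $s$ of a stage, let $S=\{i:h^i_s>0\}$ and distinguish three cases.
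\begin{enumerate}
\item $S$ is not closed. Choose $j\notin S$ and $i\in S$ with $j\to i$. DM$^j$ draws $(a_{ji},0)$ during $(s,s+3T]$ and $(b_{ji},0)$ during $(s+3T,s+6T]$.
\item $S$ is closed, but $(S,\pi^S_s)$ is not a partial equilibrium. Nothing further is prescribed.
\item $(S,\pi^S_s)$ is a partial equilibrium. Choose a maximal extension $(S',\gamma)$. Each $j\in S'\setminus S$ draws $(\gamma^j,0)$.
\end{enumerate}
The stage is \emph{quiet} if no member of $S$ raises an alarm in it. In the stage after the first quiet one, we prescribe instead that every draw returns the current policy and positive credit. The prescription ends there.

The block contains at most $M_0=N(6(N+2)R+1)$ revisions. Each conforms to the prescription with conditional probability at least $\lambda=1/(2\max_i|\Pi^i|)$. By Lemma~\ref{lm:fault}, the event that all revisions conform and that no phase contained in $[s_0,s_0+6(N+2)T)$ is faulty has conditional probability at least
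\[
\lambda^{M_0}-M_0/T\ge\lambda^{M_0}/2=:p_{\min}
\]
for large $T$. Suppose that this event occurs and that there is no heavy loss. We show that the system becomes locked.

In a stage that is not quiet, some member of $S$ loses all its credit, and no DM without credit gains any. Thus $S$ shrinks strictly from each such stage to the next, and one of the first $N+1$ stages is quiet. Let $(s,s+6T]$ be the first quiet stage. Throughout it, the members of $S$ keep their policies and have positive credit. Note that every DM revises within any $T$ consecutive times, and completes a whole phase within any $2T$ consecutive times.

In case 1, only DM$^j$ changes its policy. DM$^i$ has an undisturbed phase in $[s+T,s+3T)$, where $\pi^j=a_{ji}$, and another in $[s+4T,s+6T)$, where $\pi^j=b_{ji}$. By Lemma~\ref{lm:vis}, (\ref{eq:scale}), and (\ref{eq:acc}), the frequencies of these two phases differ by at least $\theta L^{-N}-O(T^{-1/4})$. But the two phases are $O(1)$ phases apart and DM$^i$ raises no alarm, so the frequencies differ by $O(T^{-1/4})$. This is impossible for large $T$.

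In case 2, some member of $S$ is not best replying. Since $S$ is closed, it has an undisturbed phase in $[s,s+2T)$, and it raises an alarm by Lemma~\ref{lm:alarm}(a). This is also impossible.

Hence case 3 holds, and $\pi^{S'}=\gamma$ on $[s+T,s+7T]$. No revision in $(s+6T,s+7T]$ is suspect, so by Lemma~\ref{lm:alarm}(b) no member of $S'$ raises an alarm there. Each member of $S'\setminus S$ obtains positive credit at its first revision in that interval. The system is therefore locked on $S'$ at time $s+7T$.
\end{IEEEproof}

\begin{lemma}\label{lm:lock}
There is $\kappa>0$, depending only on the game and $R$, such that the system is locked at time $n$ with probability at least $1-e^{-\kappa m}$.
\end{lemma}

\begin{IEEEproof}
We first show that many blocks are successful. Let $Y$ be the number of blocks with $\nu_{s_0}\in\mathcal V$, so that $EY\ge M/2$. By Lemma~\ref{lm:rare}, $Y$ is a function of $O(m)$ independent refresh draws. Each draw is in force for at most $\lceil L^2\rceil T$ of the times up to $n$, so it can change $Y$ by $O(L^2)$. McDiarmid's inequality gives $P[Y<3M/8]\le e^{-\kappa_2m}$.

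Only $O(m)$ blocks contain a refresh, and this is at most $M/8$ for large $T$. Thus $Y\ge3M/8$ implies that at least $M/4$ blocks are good. Condition on the refresh draws, and apply Lemma~\ref{lm:prog} and the Chernoff bound. Together with Lemma~\ref{lm:rare}, this shows that, outside an event of probability at most
\begin{equation}\label{eq:bad}
e^{-\kappa_2m}+e^{-p_{\min}M/32}+Ne^{-m},
\end{equation}
at least $p_{\min}M/8$ blocks are successful and there are $O(m)$ suspect revisions. Suppose that this is so and that the system is not locked at $n$. We derive a contradiction by counting the successful blocks.

\emph{Heavy losses.} Each heavy loss removes at least $(T/R)\log(T/R)\ge TL/(2R)$ credit. Each DM gains at most $n$ credit by time $n$, and the initial credits sum to at most $n$. The number of heavy losses in the blocks is therefore $O(n/(TL))=O(M/L)$.

\emph{Locked times.} Suppose that the system is locked on $S$ at $t-1$, where $t\le n$. Then $\pi^S_t=\pi^S_{t-1}$, because a DM with positive credit keeps its policy. By (\ref{eq:unique}), at time $t$ either the system is still locked on $S$, or a member of $S$ has just lost all its credit and the system is not locked on any set. Moreover, by Lemma~\ref{lm:alarm}(b), a member of $S$ can raise an alarm at $t$ only at a suspect revision.

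Now let $[a,b)$ be a maximal run of locked times in $[n/2,n]$. We have $b\le n$, the set $S$ is the same throughout the run, and some $i\in S$ has positive credit on $[a,b)$ and zero credit at $b$. Consider the phases of DM$^i$ whose revisions lie in $(a,b]$. They cover $[a,b)$. Let $r\ge1$ of them end in an alarm. Those $r$ phases have total length at most $rT$ and remove at most $rLT$ credit. Each of the others adds its length to the credit, so their total length is at most $rLT$. Hence
\[
b-a\le r(L+1)T,
\]
and the run meets at most $2+r(L+1)\le r(L+3)$ blocks. The $r$ revisions are suspect, and different runs use different revisions. The number of blocks containing a locked time is thus $O(mL)=O(M/L)$.

In all, $O(M/L)$ blocks are successful, which is less than $p_{\min}M/8$ for large $T$. This is the contradiction. Finally, (\ref{eq:bad}) is at most $e^{-\kappa m}$ for a suitable $\kappa$ and all large $n$.
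\end{IEEEproof}

\subsection{Proof of parts (i) and (ii)}

Since $T(n)$ is nondecreasing and integer valued, $T(n)\ge\bar T$ for all large $n$. Let $E_n$ be the event that, for some $S$, the pair $(S,\pi^S_n)$ is a maximal partial equilibrium and $h^i_n>0$ for all $i\in S$. On $E_n$ we have $\pi^S_{n+1}=\pi^S_n$. By (\ref{eq:unique}), if $E_n$ holds for all $n\ge t$, then $S$ and $\pi^S_n$ are the same for all these $n$, and so $\tau\le t$. By Lemma~\ref{lm:lock}, for all large $t$,
\[
P[\tau>t]\le\sum_{n\ge t}\big(1-P[E_n]\big)\le\sum_{n\ge t}\exp\Big(-\frac{\kappa\,n}{T(n)\log^2T(n)}\Big).
\]
This is (ii). By (\ref{eq:m}), the right side tends to zero, which proves (i).

\subsection{Proof of part (iii)}

Let $\psi(n)=\max_{t\le n}|\varphi(t)|+2\log n$, so that $\psi(n)/n\to0$. Let all DMs start with phases of length $3$ and increase the length by one at an infinite sequence of revision times, each more than four times the previous one. Then Assumption~\ref{as:T} holds with $R=2$, and $T(n)\to\infty$. Take these times so sparse that
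\[
\psi(n)\,T(n)\log^2T(n)/n\to0.
\]
In any game, for large $t$ and all $n\geq t$, the $n$-th term in (ii) is then at most $e^{-\psi(n)}\le e^{-\varphi(t)}n^{-2}$. Summing over $n\ge t$ proves (iii).

\section{Proof of Theorem~\ref{th:class}}\label{ap:class}

Both parts use an indistinguishability argument of the kind found in \cite{HM,Bab}. Suppose that a nonempty set $S$ is closed in two games that differ only in the costs of DMs outside $S$. The transitions and the costs in $S$ do not depend on the decisions made outside $S$. By induction on time, under any decentralized rule and any fixed initialization,
\begin{equation}\label{eq:same}
\text{the process $(\pi^S_t)_{t\ge0}$ has the same law in the two games.}
\end{equation}

\subsection{Proof of part (i)}

Suppose that a partial equilibrium $(S,\gamma)$ does not extend to an element of $\Peq$. If $S=\emptyset$, then $\Peq=\emptyset$ and no rule converges. Otherwise, replace the costs of the DMs outside $S$ by zero. In the new game, every $\pi$ with $\pi^S=\gamma$ is an equilibrium. A non-selective rule therefore has an initialization from which, with positive probability, $\pi^S_t=\gamma$ for all large $t$. By (\ref{eq:same}), this is also true in the original game, where it excludes convergence.

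It remains to show that Algorithm~\ref{al} is non-selective. Start it at $\pi^*\in\Peq$ with all credits equal to $h$. Give a revision that ends a phase of length $T'$ the \emph{weight} $T'(1+\log T')$. Apply Lemma~\ref{lm:rare} with $n=2^r$. Outside an event of probability at most $Ne^{-m}$, the suspect revisions in $(2^{r-1},2^r]$ have total weight $O(mTL)=O(2^r/L)$. This estimate, like Lemma~\ref{lm:alarm}, does not involve the initial credits. By (\ref{eq:m}) and $T(t)\to\infty$, there is thus an $r_0$, independent of $h$, such that with probability at least $1/2$ this weight is at most $2^r/4$ for every $r>r_0$.

Let $\Lambda$ be the total weight of all revisions up to time $2^{r_0}$, and take $h>\Lambda$. On the event just described, suppose that $t$ is the first time at which some credit, say that of DM$^i$, is zero. The joint policy equals $\pi^*$ up to time $t$. By Lemma~\ref{lm:alarm}(b), every alarm in $(2^{r_0},t]$ occurs at a suspect revision. Before truncation at zero, the credit of DM$^i$ at time $t$ equals $h+t$ minus the total weight of its alarms. It is therefore at least
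\[
h+t-\Lambda-\sum_{r\geq0:\,2^{r-1}<t}2^r/4\ \ge\ h-\Lambda>0,
\]
a contradiction. Hence $\pi_t=\pi^*$ for all $t$ with probability at least $1/2$. The last claim of (i) now follows from Theorem~\ref{th:main}(i).

\subsection{Proof of part (ii)}

Sufficiency follows from Proposition~\ref{pr:ext}(b) and Theorem~\ref{th:main}(i). Conversely, suppose that $D$ has a simple cycle $i_1\to\cdots\to i_r\to i_1$ and an edge $j\to i_1$, where $j$ lies outside the strongly connected component of $i_1$. For $z\in\{0,1\}$, define a game with one state, decisions in $\{0,1\}$, and costs
\[
c^i(u)=2\sum_{l:\,(l,i)\in D}u^l+
\begin{cases}
I_{\{u^{i_1}\ne u^{i_r}\oplus u^j\oplus z\}},& i=i_1,\\
I_{\{u^{i_k}\ne u^{i_{k-1}}\}},& i=i_k,\ 2\le k\le r,\\
0,&\text{otherwise.}
\end{cases}
\]
The first term does not affect best replies, and it makes the influence graph exactly $D$. A joint decision is an equilibrium if and only if $u^{i_1}=\dots=u^{i_r}$ and $u^j=z$. In particular, both games have $\Peq\ne\emptyset$.

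The set consisting of $j$ and its ancestors in $D$ is closed and does not contain $i_1$. By (\ref{eq:same}), the process $(\pi^j_t)$ has the same law for $z=0$ and $z=1$. For at least one value of $z$, it is therefore eventually equal to $z$ with probability at most $1/2$. In the corresponding game, the rule fails to converge with probability at least $1/2$.

\section{Proof of Theorem~\ref{th:rate}}\label{ap:rate}

We use a change of measure, as is standard for bandit problems \cite{LR}. Let $P$ be the law of the process when $q_0=q_1=1/2$. Since the rule converges, there are a policy $\gamma$ and a number $a>0$ such that $P[\pi_s=\gamma]\ge a$ for all large $s$.

Fix $\varepsilon\in(0,1)$, and let $P'$ be the law when $q_{\gamma(0)}$ is raised to $(1+\varepsilon)/2$. In each of these problems, the optimal cost from state $1$ exceeds that from state $0$ by one, so the optimal decisions are those that minimize $q_u$. Thus $\gamma$ is not optimal under $P'$. Each transition has likelihood ratio in $[1-\varepsilon,1+\varepsilon]$, so every event $A$ determined by time $t$ satisfies
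\begin{equation}\label{eq:lr}
(1-\varepsilon)^tP[A]\le P'[A]\le(1+\varepsilon)^tP[A].
\end{equation}

Fix a large $s$. For $t>s$, let $A_t=\{\pi_s=\dots=\pi_{t-1}=\gamma\ne\pi_t\}$. Under $P'$, the rule eventually leaves $\gamma$, so
\[
\sum_{t>s}P'[A_t]=P'[\pi_s=\gamma]\ge a(1-\varepsilon)^s.
\]
Since $\sum_{t>s}t^{-2}<1$, some $t>s$ satisfies $P'[A_t]\ge a(1-\varepsilon)^st^{-2}$. On $A_t$ we have $\tau>t-1$. By (\ref{eq:lr}),
\[
P[\tau>t-1]\ge\frac{a}{t^2}\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^{t}.
\]
As $s$ was arbitrary, this holds for infinitely many $t$. The limit superior in the theorem is therefore at least $\log\frac{1-\varepsilon}{1+\varepsilon}$. Letting $\varepsilon\downarrow0$ completes the proof.

\begin{thebibliography}{99}

\bibitem{AY} G.~Arslan and S.~Y\"uksel, ``Decentralized Q-learning for stochastic teams and games,'' \emph{IEEE Trans. Autom. Control}, vol.~62, pp.~1545--1558, 2017; arXiv:1506.07924.

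\bibitem{Gao} Z.~Gao, Q.~Ma, T.~Ba\c{s}ar, and J.~R. Birge, ``Finite-sample analysis of decentralized Q-learning for stochastic games,'' arXiv:2112.07859.

\bibitem{Unsync} B.~Yongacoglu, G.~Arslan, and S.~Y\"uksel, ``Unsynchronized decentralized Q-learning: Two timescale analysis by persistence,'' arXiv:2308.03239.

\bibitem{GenWAG} B.~Yongacoglu, G.~Hickey, G.~Arslan, L.~Pavel, and S.~Y\"uksel, ``Satisficing paths to equilibrium, generalized weakly acyclic games, and learning,'' arXiv:2403.18086.

\bibitem{KDS} S.~T. Kiremitci, A.~S. Donmez, and M.~O. Sayin, ``Decentralized optimal equilibrium learning in stochastic games via single-bit feedback,'' arXiv:2602.12830.

\bibitem{FY} D.~P. Foster and H.~P. Young, ``Regret testing: Learning to play Nash equilibrium without knowing you have an opponent,'' \emph{Theoretical Economics}, vol.~1, pp.~341--367, 2006.

\bibitem{GL} F.~Germano and G.~Lugosi, ``Global Nash convergence of Foster and Young's regret testing,'' \emph{Games Econ. Behav.}, vol.~60, pp.~135--154, 2007.

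\bibitem{Sat} B.~Yongacoglu, G.~Arslan, and S.~Y\"uksel, ``Satisficing paths and independent multi-agent reinforcement learning in stochastic games,'' arXiv:2110.04638.

\bibitem{HM} S.~Hart and A.~Mas-Colell, ``Stochastic uncoupled dynamics and Nash equilibrium,'' \emph{Games Econ. Behav.}, vol.~57, pp.~286--303, 2006.

\bibitem{Bab} Y.~Babichenko, ``Completely uncoupled dynamics and Nash equilibria,'' \emph{Games Econ. Behav.}, vol.~76, pp.~1--14, 2012.

\bibitem{Young} H.~P. Young, ``Learning by trial and error,'' \emph{Games Econ. Behav.}, vol.~65, pp.~626--643, 2009.

\bibitem{CS} V.~Conitzer and T.~Sandholm, ``AWESOME: A general multiagent learning algorithm that converges in self-play and learns a best response against stationary opponents,'' \emph{Machine Learning}, vol.~67, pp.~23--43, 2007.

\bibitem{FRPU} U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal, ``Computing with noisy information,'' \emph{SIAM J. Comput.}, vol.~23, pp.~1001--1018, 1994.

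\bibitem{McD} C.~McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}. Cambridge Univ. Press, 1989, pp.~148--188.

\bibitem{Tsi} J.~N. Tsitsiklis, ``Asynchronous stochastic approximation and Q-learning,'' \emph{Machine Learning}, vol.~16, pp.~185--202, 1994.

\bibitem{LR} T.~L. Lai and H.~Robbins, ``Asymptotically efficient adaptive allocation rules,'' \emph{Adv. Appl. Math.}, vol.~6, pp.~4--22, 1985.

\end{thebibliography}

\end{document}
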